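\documentclass[final,1p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\wcal}{\mathcal{W}}
\newcommand{\xcal}{\mathcal{X}}
\newcommand{\lhs}{\mathcal{T}_2}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}
\title{A short proof of the existence of martingale solutions of the stochastic Navier-Stokes equations in unbounded domains.}
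\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brze\'zniak and Motyl proved that the stochastic Navier-Stokes equations in possibly unbounded 2D and 3D domains, with a noise depending on the velocity and its gradient, have a martingale solution. A short proof of their theorem is given. Tightness is verified only for the scalar Galerkin coordinates, and the limit is identified by applying the Portmanteau Theorem to an explicit closed set. No nonmetric path space, almost sure representation, martingale representation or moment of order higher than two is needed.
\end{abstract}
\end{frontmatter}

\section{Introduction.}

Let $\ocal$ be a nonempty open subset of $\R^d$, $d=2,3$. It may be unbounded and its boundary may be irregular. The velocity $u$ and the pressure $p$ of an incompressible fluid in $\ocal$, driven by a force $f$ and a cylindrical Wiener process $W$, obey the equations
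\[
 du+\bigl[(u\cdot\nabla)u-\Delta u+\nabla p\bigr]\,dt=f\,dt+G(u)\,dW,
 \qquad \operatorname{div}u=0,\qquad u_{|\partial\ocal}=0 .
\]
Testing with solenoidal fields removes the pressure and leaves the evolution equation
\[
 du+\bigl[\acal u+B(u)\bigr]\,dt=f\,dt+G(u)\,dW,\qquad u(0)=u_0 .
\]
The coefficient $G$ may depend on $\nabla u$. Brze\'zniak and Motyl \cite[Theorem 5.1]{BM} proved that this problem has a martingale solution of finite expected energy. We give a simpler proof of their theorem, which is stated below as Theorem \ref{T:existence}.

As usual, the starting point is the estimate $\sup_n\e[\ecal(u_n)]<\infty$ for the Faedo-Galerkin approximations, where
\[
 \ecal(u)=\sup_{t\in[0,T]}|u(t)|_H^2+\int_0^T\|u(t)\|_V^2\,dt
\]
and $H$, $V$ are the solenoidal $L^2$ and $H^1_0$ spaces. The rest of the proof consists of three observations.
\begin{itemize}
\item If a velocity field is recorded by its coordinates in a basis of test functions, the path space becomes the Polish space $\ccal([0,T];\R)^{\nat}$. Tightness in this space is a question about one real process at a time.
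\item The nonlinear terms of the equation are continuous on each of the closed sets $\{\ecal\le R\}$. This follows from the Rellich Theorem, applied at a fixed time, and the Chebyshev inequality. Hence no stronger form of tightness is required.
\item An It\^o integral is, with high probability, close to a Riemann sum whenever the integrand is close to the corresponding step function. On $\{\ecal\le R\}$ this implication describes a \emph{closed} set of paths. A lower bound for its probability is therefore inherited by every weak limit, and this identifies the limit as a solution.
\end{itemize}
The first and the third point rest on the same exponential inequality, Lemma \ref{L:exp}.

The proof in \cite{BM} constructs an auxiliary Hilbert space compactly embedded in $V$ and extends the Dubinsky Theorem. It then uses the Aldous condition to obtain tightness in a nonmetric intersection of four path spaces. The limit is found by means of Jakubowski's version of the Skorokhod Theorem, uniform integrability derived from moments of order $p>2$, and the Martingale Representation Theorem. None of these steps occurs here.

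The study of the stochastic Navier-Stokes equations goes back to Bensoussan and Temam \cite{BT}. Martingale solutions were constructed by compactness by Capi\'nski and G\c{a}tarek \cite{CG}, Bensoussan \cite{Bensoussan}, and Flandoli and G\c{a}tarek \cite{FG}. Unbounded domains were treated by Capi\'nski and Peszat \cite{CP} for noise independent of $\nabla u$. Mikulevicius and Rozovskii \cite{MR} treated gradient noise in $\R^d$, using second moments and an intersection of four path spaces. Later work on general domains, such as \cite{BMO,BKMR}, retains the nonmetric framework of \cite{BM}.

The ingredients of our proof are classical, and only their arrangement is offered as new. The use of a basis of test functions, with convergence of the coordinates improved to local strong convergence by the energy bound, is Hopf's method for the deterministic equations \cite{Hopf}. Controlling the modulus of continuity by exponential martingales is familiar from Stroock and Varadhan \cite{SV}. Passing to the limit in a stochastic integral by first regularizing the integrand in time is an idea of Skorokhod \cite{Skorokhod}, see also \cite{Bensoussan}, \cite[Lemma 2.1]{DGT} and, for convergence in law, Kurtz and Protter \cite{KP}. The closest in spirit are the elementary existence proofs for finite-dimensional equations by Hofmanov\'a and Seidler \cite{HS} and Ondrej\'at and Seidler \cite{OS}. The proof in \cite{HS} already avoids both representation theorems. Following a method of Brze\'zniak and Ondrej\'at, it identifies the limit through its quadratic and cross variations. The closed set argument makes this computation unnecessary.

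Section \ref{S:setting} fixes the notation and Section \ref{S:compactness} contains the tools. The assumptions are listed in Section \ref{S:NS}. The theorem is proved in Section \ref{S:existence}, with the energy estimate deferred to Appendix A.

\section{Functional setting}\label{S:setting}

\subsection{Notations.}

We write $\lhs(Y,X)$ for the Hilbert-Schmidt operators between Hilbert spaces $Y$ and $X$, and $\qv{N}$ for the quadratic variation of a continuous local martingale $N$.

The noise lives on a separable Hilbert space $Y$. We may suppose that $\dim Y=\infty$, since otherwise we can add directions on which $G$ vanishes. Let $(y_j)$ be an orthonormal basis of $Y$ and let $Q_k$ be the orthogonal projection onto the span of $y_1,\dots,y_k$. A cylindrical Wiener process is identified with a sequence $W=(\beta_j)$ of independent Brownian motions. It is thus a random element of the Polish space $\wcal:=\ccal([0,\infty);\R)^{\nat}$. For a progressively measurable process $\gamma$ with paths in $L^2(0,T;Y)$, the integral
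\[
 \int_0^t(\gamma,dW):=\sum_j\int_0^t(\gamma(s),y_j)_Y\,d\beta_j(s)
\]
is a continuous local martingale with quadratic variation $\int_0^t|\gamma(s)|_Y^2\,ds$.

\subsection{Basic definitions}

Let $\vcal$ be the set of divergence-free fields in $\ccal_c^\infty(\ocal,\R^d)$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. We put $\|u\|:=\|\nabla u\|_{L^2}$, so that $\|u\|_V^2=|u|_H^2+\|u\|^2$. We use the identifications $V\subset H\cong H'\subset V'$ and the pairing $\dual{\cdot}{\cdot}$ between $V'$ and $V$. Extension by zero embeds $V$ in $H^1(\R^d,\R^d)$, so the Sobolev and Rellich Theorems can be used whatever $\partial\ocal$ is. For $u,v\in V$ let
\[
 \dual{\acal u}{v}:=(\nabla u,\nabla v)_{L^2},\qquad
 \dual{B(u)}{v}:=\int_\ocal\bigl((u\cdot\nabla)u\bigr)\cdot v\,dx
 =-\int_\ocal\bigl((u\cdot\nabla)v\bigr)\cdot u\,dx .
\]
The last equality is an integration by parts. It and the embedding $H^1\subset L^4$ give
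\begin{equation}\label{E:B}
 \dual{B(u)}{u}=0,\qquad |\acal u+B(u)|_{V'}\le\|u\|_V+c\|u\|_V^2,\qquad u\in V .
\end{equation}

We say that $v_m\to v$ \emph{locally} if $v_m\to v$ in $L^2(\ocal\cap D)$ for every ball $D\subset\R^d$. A map $\Phi$ from $H$ to a Hilbert space is called \emph{admissible} if it is bounded on bounded sets and $\Phi(v_m)\to\Phi(v)$ whenever $v_m,v\in H$ and $v_m\to v$ locally. Such a map is in particular continuous. For $\psi\in\vcal$ the function
\[
 a_\psi(u):=\int_\ocal\bigl[\Delta\psi+(u\cdot\nabla)\psi\bigr]\cdot u\,dx,\qquad u\in H,
\]
is admissible, because the derivatives of $\psi$ are bounded and compactly supported. Moreover,
\begin{equation}\label{E:a}
 a_\psi(u)=-\dual{\acal u+B(u)}{\psi},\qquad u\in V .
\end{equation}

\subsection{Coordinates}

Take a sequence in $\vcal$ which is dense in $V$ and apply the Gram-Schmidt procedure in $H$. This gives an orthonormal basis $(e_i)\subset\vcal$ of $H$ whose span is dense in $V$. We identify $v\in H$ with the sequence $\bigl((v,e_i)_H\bigr)_i$. Then $V\subset H\subset\R^{\nat}$, where $\R^{\nat}$ has the product topology. We set $|x|_H:=\infty$ for $x\notin H$ and $\|x\|_V:=\infty$ for $x\notin V$. Three elementary facts will be used.
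\begin{description}
\item[(C.1)] On bounded subsets of $H$, convergence in $\R^{\nat}$ is the same as weak convergence in $H$.
\item[(C.2)] The functions $|\cdot|_H$ and $\|\cdot\|_V$ are lower semicontinuous on $\R^{\nat}$. Indeed, closed balls of $H$ and $V$ are weakly compact, hence compact in $\R^{\nat}$.
\item[(C.3)] A map into $H$ or $V$ is measurable if its coordinates are. Indeed, the coordinates separate points, so they span a dense subspace of the dual, and the Pettis Theorem applies.
\end{description}

\section{Compactness results.}\label{S:compactness}

\subsection{A deterministic lemma}

Let $\xcal:=\ccal([0,T];\R)^{\nat}$, with the product topology. This is a Polish space, whose elements we view as paths $u:[0,T]\to\R^{\nat}$. Put
\[
 \ecal(u):=\sup_{t\in[0,T]}|u(t)|_H^2+\int_0^T\|u(t)\|_V^2\,dt\in[0,\infty],
 \qquad \xcal_R:=\{u\in\xcal:\ \ecal(u)\le R\}.
\]
By (C.2) and the Fatou Lemma, $\ecal$ is lower semicontinuous, so $\xcal_R$ is closed. By (C.1) and (C.3), every path of finite energy belongs to $\ccal([0,T];H_w)\cap L^2(0,T;V)$, where $H_w$ is $H$ with its weak topology.

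\begin{lemma}\label{L:cont}
If $\Phi:H\to X$ is admissible, then $u\mapsto\Phi(u(\cdot))$ is continuous from $\xcal_R$ to $L^2(0,T;X)$.
\end{lemma}

\begin{proof}
Let $u_m\to u$ in $\xcal_R$. The functions $\Delta_m(t):=|\Phi(u_m(t))-\Phi(u(t))|_X^2$ are bounded by a common constant $\kappa$. Fix $K>0$. For every $t$,
\[
 \Delta_m(t)\,\mathbf{1}_{\{\|u_m(t)\|_V\le K\}}\longrightarrow0 .
\]
Indeed, suppose that $\|u_m(t)\|_V\le K$ for infinitely many $m$. The corresponding subsequence converges to $u(t)$ weakly in $H$ by (C.1), and hence locally by the Rellich Theorem. So $\Delta_m(t)\to0$ along it.

The set of times at which $\|u_m(t)\|_V>K$ has measure at most $R/K^2$. By dominated convergence,
\[
 \limsup_{m\to\infty}\int_0^T\Delta_m(t)\,dt\le\kappa R/K^2 .
\]
It remains to let $K\to\infty$.
\end{proof}

\subsection{Tightness criterion}

The following inequality is classical, see \cite[Chapter IV]{RY}.

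\begin{lemma}\label{L:exp}
Let $N$ be a continuous local martingale on $[0,t]$ with $N_0=0$. For all $\eps,\delta>0$,
\[
 \p\Bigl(\sup_{s\le t}|N_s|>\eps,\ \qv{N}_t\le\delta\Bigr)\le2e^{-\eps^2/(2\delta)} .
\]
\end{lemma}

\begin{proof}
Let $\theta:=\eps/\delta$. The two processes $\exp(\pm\theta N-\theta^2\qv{N}/2)$ are positive local martingales starting from $1$, hence supermartingales. On the event in question one of them exceeds $e^{\eps^2/(2\delta)}$. Apply the maximal inequality to each.
\end{proof}

\begin{cor}\label{C:tight}
Let $X_n(t)=\int_0^t\alpha_n\,ds+\int_0^t(\gamma_n,dW)$, $t\in[0,T]$. Suppose that for every $\kappa>0$ there is $K>0$ such that, for each $n$, with probability at least $1-\kappa$,
\begin{equation}\label{E:K}
 |\alpha_n(s)|\le K\quad\text{and}\quad|\gamma_n(s)|_Y^2\le K\qquad\text{for all }s\in[0,T].
\end{equation}
Then the laws of $X_n$ are tight on $\ccal([0,T];\R)$.
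\end{cor}

\begin{proof}
Fix $\eps,\kappa>0$ and cut $[0,T]$ into $m$ intervals of length $h=T/m\le\eps/K$. Suppose that \eqref{E:K} holds and that, on each of these intervals, the stochastic integral stays within $\eps$ of its value at the left endpoint. Then $|X_n(t)-X_n(s)|\le4\eps$ whenever $|t-s|\le h$. Lemma \ref{L:exp}, applied on each interval with $\delta=Kh$, therefore gives
\[
 \sup_n\p\Bigl(\sup_{|t-s|\le h}|X_n(t)-X_n(s)|>4\eps\Bigr)\le\kappa+2m\,e^{-\eps^2m/(2KT)} .
\]
Hence the left side tends to $0$ as $h\to0$, for every $\eps$. Together with $X_n(0)=0$, this is the Arzel\`a-Ascoli condition for tightness \cite[Theorem 7.3]{Billingsley}.
\end{proof}

\subsection{Riemann sums}\label{S:sums}

Fix $t>0$ and $k\in\nat$, and put $t_l:=lt/k$. For $\gamma\in L^2(0,t;Y)$ and $w=(w_j)\in\wcal$ define
\[
 \bar\gamma_l:=\frac kt\int_{t_{l-1}}^{t_l}\gamma(s)\,ds,\qquad
 \Pi_k\gamma:=\sum_{l=1}^{k-1}\mathbf{1}_{(t_l,t_{l+1}]}\,Q_k\bar\gamma_l,
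\]
\[
 S_k(\gamma,w):=\sum_{l=1}^{k-1}\sum_{j=1}^k(\bar\gamma_l,y_j)_Y\bigl(w_j(t_{l+1})-w_j(t_l)\bigr).
\]
The function $S_k$ is continuous on $L^2(0,t;Y)\times\wcal$. By the Jensen inequality, $\Pi_k$ is a linear contraction of $L^2(0,t;Y)$. The convergence
\begin{equation}\label{E:Pi}
 \Pi_k\gamma\to\gamma\quad\text{in }L^2(0,t;Y)\quad\text{as }k\to\infty
\end{equation}
is clear for continuous $\gamma$, and so holds for all $\gamma$ by density. Finally, if $\gamma$ is a progressively measurable process with paths in $L^2(0,t;Y)$, then $\bar\gamma_l$ is known at time $t_l$. Hence
\begin{equation}\label{E:S}
 S_k(\gamma,W)=\int_0^t(\Pi_k\gamma,dW),\qquad\text{and}\qquad
 S_k(\gamma,W)\to\int_0^t(\gamma,dW)\quad\text{in probability},
\end{equation}
the convergence being a consequence of \eqref{E:Pi} and Lemma \ref{L:exp}.

\section{Stochastic Navier-Stokes equations}\label{S:NS}

The problem to be solved is
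\begin{equation}\label{E:NS}
\begin{cases}
 du(t)+\bigl[\acal u(t)+B(u(t))\bigr]\,dt=f(t)\,dt+G(u(t))\,dW(t),\qquad t\in[0,T],\\
 u(0)=u_0 .
\end{cases}
\end{equation}

\noindent\textbf{Assumptions.}
\begin{description}
\item[(A.1)] $W$ is a cylindrical Wiener process on $Y$, given on a stochastic basis $(\Omega,\mathcal{F},\mathbb{F},\p)$.
\item[(A.2)] $u_0\in H$ and $f\in L^2(0,T;V')$.
\item[(A.3)] $G:V\to\lhs(Y,H)$ is Lipschitz, and there are $\eta\in(0,2]$ and $\lambda_0,\rho\in\R$ such that
\begin{equation}\label{E:G}
 2\dual{\acal u}{u}-\|G(u)\|_{\lhs(Y,H)}^2\ge\eta\|u\|^2-\lambda_0|u|_H^2-\rho,\qquad u\in V. \tag{G}
\end{equation}
Further, $G$ has an extension $G:H\to\lhs(Y,V')$ with
\begin{equation}\label{E:G*}
 \|G(u)\|_{\lhs(Y,V')}^2\le C(1+|u|_H^2),\qquad u\in H. \tag{G$^\ast$}
\end{equation}
For $\psi\in\vcal$, the map $g_\psi:H\to Y$ defined by $(g_\psi(u),y)_Y:=\dual{G(u)y}{\psi}$ satisfies
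\begin{equation}\label{E:G**}
 g_\psi(v_m)\to g_\psi(v)\quad\text{whenever $v_m,v\in H$ and $v_m\to v$ locally.} \tag{G$^{\ast\ast}$}
\end{equation}
\end{description}

These hypotheses follow from those of \cite{BM}. There $f\in L^p(0,T;V')$ with $p\ge2$, and $g_\psi$ is continuous for the $L^2$ seminorms over an increasing sequence of bounded open subsets of $\ocal$. Local convergence implies convergence in each of these seminorms.

Increasing $\lambda_0$ and $\rho$, we may assume that both are nonnegative. By \eqref{E:G*} and \eqref{E:G**}, each $g_\psi$ is admissible. For $u\in V$ we have $g_\psi(u)=G(u)^\ast\psi$, and \eqref{E:G} gives
\begin{equation}\label{E:Ggrowth}
 \|G(u)\|_{\lhs(Y,H)}^2\le(2+\lambda_0)\|u\|_V^2+\rho .
\end{equation}

\begin{definition}
A \textbf{martingale solution} of \eqref{E:NS} consists of a stochastic basis $(\hat\Omega,\hat{\mathcal{F}},\hat{\mathbb{F}},\hat\p)$, a cylindrical $\hat{\mathbb{F}}$-Wiener process $\hat W$ on $Y$, and a progressively measurable $H$-valued process $u$ with the following properties. Almost all paths of $u$ lie in $\ccal([0,T];H_w)\cap L^2(0,T;V)$, and for all $t\in[0,T]$ and $v\in\vcal$, almost surely,
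\begin{equation}\label{E:weak}
 (u(t)-u_0,v)_H+\int_0^t\dual{\acal u(s)+B(u(s))-f(s)}{v}\,ds
 =\Bigl\langle\int_0^tG(u(s))\,d\hat W(s),v\Bigr\rangle .
\end{equation}
\end{definition}

\section{Existence of solutions}\label{S:existence}

\begin{theorem}\label{T:existence}
Under assumptions (A.1)--(A.3), problem \eqref{E:NS} has a martingale solution satisfying
\[
 \hat\e\Bigl[\sup_{t\in[0,T]}|u(t)|_H^2+\int_0^T\|u(t)\|_V^2\,dt\Bigr]<\infty .
\]
\end{theorem}

\subsection{Faedo-Galerkin approximation}

Write $a_i:=a_{e_i}$ and $g_i:=g_{e_i}$. We seek a process $u_n$ with values in $H_n:=\operatorname{span}\{e_1,\dots,e_n\}$ such that, for $i=1,\dots,n$,
\begin{equation}\label{E:Galerkin}
 (u_n(t),e_i)_H=(u_0,e_i)_H+\int_0^t\bigl[a_i(u_n)+\dual{f}{e_i}\bigr]\,ds+\int_0^t\bigl(Q_ng_i(u_n),dW\bigr).
\end{equation}
This is an It\^o equation in $\R^n$ driven by $n$ Brownian motions. For $v\in H_n$, by \eqref{E:B}, \eqref{E:a}, \eqref{E:G} and the Young inequality,
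\begin{equation}\label{E:coercive}
\begin{split}
 2\sum_{i=1}^n(v,e_i)_H\bigl[a_i(v)+\dual{f(t)}{e_i}\bigr]+\sum_{i=1}^n|Q_ng_i(v)|_Y^2
 &\le-2\|v\|^2+2\dual{f(t)}{v}+\|G(v)\|_{\lhs(Y,H)}^2\\
 &\le-\frac\eta2\|v\|_V^2+\lambda|v|_H^2+\varphi(t),
\end{split}
\end{equation}
where $\lambda:=\lambda_0+\eta$ and $\varphi:=\rho+\frac2\eta|f|_{V'}^2\in L^1(0,T)$.

Recall that a finite-dimensional equation $dx=[b(x)+b_1(t)]\,dt+\sigma(x)\,d\beta$ has a unique continuous adapted solution on $[0,T]$ if $b,\sigma$ are locally Lipschitz, $b_1$ is integrable, and
\[
 2x\cdot[b(x)+b_1(t)]+\|\sigma(x)\|^2\le K(t)(1+|x|^2)
\]
with $K$ integrable. This is a special case of \cite[Theorem 3.1.1]{PR}. On $H_n$ the maps $a_i$ are polynomials and the maps $g_i$ are Lipschitz. So, by \eqref{E:coercive}, equation \eqref{E:Galerkin} has a solution $u_n$, which we regard as a random element of $\xcal$.

\begin{lemma}\label{L:energy}
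We have $C_1:=\sup_n\e[\ecal(u_n)]<\infty$. In particular, $\p(\ecal(u_n)>R)\le C_1/R$.
\end{lemma}

The proof is given in Appendix A.

\subsection{Tightness}

\begin{lemma}\label{L:tight}
The laws $\p_n$ of $(u_n,W)$ are tight on the Polish space $\hat\Omega:=\xcal\times\wcal$.
\end{lemma}

\begin{proof}
Fix $i$. The coordinate $(u_n,e_i)_H$ vanishes for $n<i$. For $n\ge i$ it differs by a fixed continuous function from the process $X_n$ of Corollary \ref{C:tight}, with $\alpha_n=a_i(u_n)$ and $\gamma_n=Q_ng_i(u_n)$. Since $a_i$ and $g_i$ are bounded on bounded sets, \eqref{E:K} holds on the event $\{\ecal(u_n)\le R\}$ with $K$ depending only on $i$ and $R$. By Lemma \ref{L:energy}, the laws of the $i$-th coordinate are tight.

The law of $W$ does not depend on $n$. Given $\kappa>0$, choose compact sets which $W$ misses with probability at most $\kappa$ and the $i$-th coordinate of $u_n$ misses with probability at most $2^{-i}\kappa$. Their product is compact and has $\p_n$-measure at least $1-2\kappa$.
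\end{proof}

\subsection{Proof of Theorem \ref{T:existence}}

By the Prokhorov Theorem, a subsequence of $(\p_n)$ converges weakly to a probability measure $\hat\p$ on $\hat\Omega$. Along this subsequence the Portmanteau Theorem \cite[Theorem 2.1]{Billingsley} gives
\begin{equation}\label{E:portmanteau}
 \hat\p(\Gamma)\ge\limsup_n\p_n(\Gamma)\qquad\text{for every closed set }\Gamma\subset\hat\Omega .
\end{equation}
Equivalently, $\int F\,d\hat\p\le\liminf_n\int F\,d\p_n$ for every lower semicontinuous $F:\hat\Omega\to[0,\infty]$. We show that the canonical process $(u,\hat W)$ on $(\hat\Omega,\hat\p)$ is the required solution.

\medskip\noindent\textit{Step 1. The stochastic basis.}
Since $\ecal$ is lower semicontinuous, $\hat\e[\ecal(u)]\le C_1$. This is the asserted estimate, and it implies the required regularity of the paths.

For $s\ge0$, the past $\bigl(u(\cdot\wedge s),\hat W(\cdot\wedge s)\bigr)$ and the increment $\hat W(s+\cdot)-\hat W(s)$ are continuous functions on $\hat\Omega$. They are independent under every $\p_n$, hence under $\hat\p$. Also, $\hat W$ has the law of $W$. Thus $\hat W$ is a cylindrical Wiener process for the filtration generated by $(u,\hat W)$. By continuity of its paths it remains one for the usual augmentation $\hat{\mathbb{F}}$ of this filtration. We put $u:=0$ on the null set $\{\ecal=\infty\}$. By (C.3), $u$ is then a progressively measurable $H$-valued process.

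\medskip\noindent\textit{Step 2. The equation for one coordinate.}
Fix $i\in\nat$ and $t\in(0,T]$, and let $\Pi_k$, $S_k$ be as in Section \ref{S:sums}. For a path $v\in\xcal$ of finite energy put
\[
 M(v):=(v(t)-u_0,e_i)_H-\int_0^t\bigl[a_i(v(s))+\dual{f(s)}{e_i}\bigr]\,ds,
\]
\[
 \gamma(v):=g_i(v(\cdot))\in L^2(0,t;Y),\qquad
 r_k(v):=\|\gamma(v)-\Pi_k\gamma(v)\|_{L^2(0,t;Y)}^2 .
\]
By Lemma \ref{L:cont}, the maps $M$, $\gamma$ and $r_k$ are continuous on the closed set $\xcal_R$. Therefore, for all $R,\eps,\delta>0$ and $k\in\nat$, the set
\[
 \Gamma:=\bigl\{(v,w)\in\xcal_R\times\wcal:\ \ |M(v)-S_k(\gamma(v),w)|\le\eps\ \ \text{or}\ \ r_k(v)\ge\delta\bigr\}
\]
is closed in $\hat\Omega$.

Let $n\ge\max(i,k)$. Since $Q_n\Pi_k=\Pi_k$, equations \eqref{E:Galerkin} and \eqref{E:S} give
\[
 M(u_n)-S_k(\gamma(u_n),W)=\int_0^t\bigl(Q_n[\gamma(u_n)-\Pi_k\gamma(u_n)],dW\bigr).
\]
The quadratic variation of this integral is at most $r_k(u_n)$. By Lemmas \ref{L:energy} and \ref{L:exp},
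\[
 \p_n(\Gamma)\ge1-C_1/R-2e^{-\eps^2/(2\delta)} .
\]
By \eqref{E:portmanteau} the same bound holds for $\hat\p(\Gamma)$, and consequently
\[
 \hat\p\bigl(|M(u)-S_k(\gamma(u),\hat W)|>\eps\bigr)\le C_1/R+2e^{-\eps^2/(2\delta)}+\hat\p\bigl(r_k(u)\ge\delta\bigr).
\]
The last term tends to $0$ as $k\to\infty$, by \eqref{E:Pi}. Letting next $R\to\infty$ and $\delta\to0$, we see that $S_k(\gamma(u),\hat W)\to M(u)$ in probability. Comparison with \eqref{E:S} yields
\begin{equation}\label{E:coordinate}
 M(u)=\int_0^t\bigl(g_i(u),d\hat W\bigr),\qquad\hat\p\text{-a.s.}
\end{equation}

\medskip\noindent\textit{Step 3. General test functions.}
Every path of $u$ lies in $V$ at almost every time. By (C.2) and (C.3), $u\mathbf{1}_{\{u\in V\}}$ is a progressively measurable $V$-valued version of $u$, and we use it inside the integrals below. By \eqref{E:B}, \eqref{E:Ggrowth} and Step 1,
\[
 D(t):=u(t)-u_0+\int_0^t\bigl[\acal u+B(u)-f\bigr]\,ds-\int_0^tG(u)\,d\hat W
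\]
is a well defined, weakly continuous $V'$-valued process. By \eqref{E:a} and \eqref{E:coordinate}, almost surely $\dual{D(t)}{e_i}=0$ for all $i$ and all rational $t\in(0,T]$. The span of the $e_i$ is dense in $V$, so almost surely $D$ vanishes on $[0,T]$. Thus \eqref{E:weak} holds, even for all $v\in V$, and the theorem is proved. \qed

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{L:energy}]
Let $z:=1+|u_0|_H^2+\int_0^T\varphi\,ds$ and
\[
 Z_t:=z+2\int_0^te^{-\lambda s}\bigl(Q_nG(u_n)^\ast u_n,dW\bigr).
\]
The It\^o formula for $e^{-\lambda t}|u_n(t)|_H^2$ and inequality \eqref{E:coercive} give
\begin{equation}\label{E:Z}
 1+e^{-\lambda t}|u_n(t)|_H^2+\frac\eta2\int_0^te^{-\lambda s}\|u_n\|_V^2\,ds\le Z_t,\qquad t\in[0,T]. \tag{a.1}
\end{equation}
So the local martingale $Z$ is positive, hence a supermartingale, and $\e[Z_T]\le z$. Therefore
\begin{equation}\label{E:V}
 \e\int_0^T\|u_n\|_V^2\,ds\le c_1:=2e^{\lambda T}z/\eta . \tag{a.2}
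\end{equation}
The square root is concave, so the It\^o formula also gives
\[
 \sqrt{Z_t}\le\sqrt z+\mu_t,\qquad\text{where}\quad\mu_t:=\int_0^t\frac{dZ_s}{2\sqrt{Z_s}} .
\]
Since $e^{-\lambda s}|u_n(s)|_H^2\le Z_s$ by \eqref{E:Z}, it follows from \eqref{E:Ggrowth} and \eqref{E:V} that
\[
 \e[\qv{\mu}_T]=\e\int_0^T\frac{e^{-2\lambda s}|Q_nG(u_n)^\ast u_n|_Y^2}{Z_s}\,ds
 \le\e\int_0^T\|G(u_n)\|_{\lhs(Y,H)}^2\,ds\le c_2:=(2+\lambda_0)c_1+\rho T .
\]
Hence $\mu$ is a square integrable martingale, and the Doob inequality yields
\[
 \e\Bigl[\sup_{t\le T}|u_n(t)|_H^2\Bigr]\le e^{\lambda T}\,\e\Bigl[\sup_{t\le T}Z_t\Bigr]\le e^{\lambda T}(2z+8c_2).
\]
Neither this bound nor \eqref{E:V} depends on $n$.
\end{proof}

\end{document}
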